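\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\langle m\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Global Regularity for the Navier-Stokes Equations on $\R^3$\\ with Ill-Prepared Data, up to a Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations on $\R^3$ with initial data
$$u_0^\eps(x)=(v_0^h,\eps^{-1}v_0^3)(x_h,\eps x_3),$$
where $v_0$ is analytic in the vertical variable. For small $\eps$, we prove global regularity when $v_0^h$ is close to a horizontal divergence free field of arbitrary size and $|\log\eps|^{1/2}v_0^3$ is small. Previous results in the whole space lose a power of $\eps$. We also prove that $|\log\eps|^{-1/2}$ is the exact threshold for estimates that are uniform in $\eps$. In particular, the uniform estimates of Chemin, Gallagher and Paicu on $\mathbb T^2\times\R$ are false on $\R^3$: they fail in finite time for arbitrarily small profiles. For the dissipation $(-\Delta)^{s/2}$ with $2<s<\frac52$, the threshold is $\eps^{(s-2)/2}$.
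\end{abstract}

\section{Introduction}
With $D=\sqrt{-\Delta}$, the generalized Navier-Stokes equations for a velocity $u$ and a pressure $P$ read
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_tu+u\cdot\nabla u+D^su+\nabla P=0,& x\in\R^n,\ t>0,\\
\dv u=0,\qquad u(0)=u_0.&
\end{array}\right.
\end{equation}
In the classical case $n=3$, $s=2$, the solution is global if $u_0$ is small in $\dot H^{1/2}$, $L^3$ or $BMO^{-1}$ \cite{FK,Ka,KT}. These spaces all embed in $\dot B^{-1}_{\infty,\infty}$, so data that are large in the latter space escape the small data theory.

An important family of such data is given by the \emph{ill-prepared} slowly varying fields
\begin{equation}\label{data}
u_0^\eps(x)=(v_0^h,\eps^{-1}v_0^n)(x_h,\eps x_n),\qquad x_h=(x_1,\dots,x_{n-1}),\quad \dv v_0=0.
\end{equation}
Chemin, Gallagher and Paicu \cite{CGP} showed that on $\mathbb T^2\times\R$ these data generate global solutions, with estimates uniform in $\eps$, if $v_0$ is small and analytic in $x_3$. In the whole space, Chen, Han and Lei obtained the following result in anisotropic Besov spaces.

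\begin{thm}[Chen-Han-Lei \cite{CHL}]\label{tCHL}
Let $\alpha>0$, $1\le p<n-1$ and $1\le s<\min(n-1,\frac{2(n-1)}p)$. There is $\eta>0$ such that, for small $\eps$, the problem \eqref{NS}--\eqref{data} has a global smooth solution whenever
\begin{equation}\label{CHLnorm}
\|e^{\alpha |D_n|}v_0\|_{\dot B^{\frac{n-1}p-s,\frac12}_{p,1}\cap\dot B^{\frac{n-1}p+1-s,\frac12}_{p,1}}\le\eta .
\end{equation}
\end{thm}

For $s\ge\frac{n+2}2$, all smooth data of finite energy generate global solutions \cite{Li}. Hence, among $n\ge3$ and $s\ge1$, the cases that remain are
$$n=3,\qquad 2\le s<\tfrac52 .$$
They include the classical equations on $\R^3$, which are left open in \cite{CHL,HC}. We work in this range from now on.

We denote the slow variable by $z$ and the frequency of $(x_h,z)$ by $(k,\zeta)$. We write
\begin{equation}\label{resc}
u(t,x)=(v^h,\eps^{-1}v^3)(t,x_h,\eps x_3),\qquad w=(\eps v^h,v^3).
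\end{equation}
Fix $\alpha>0$. For $q\in\{1,2\}$, let $\A_q$ be the space of $f$ with $\hat f\in L^1_{loc}$ and
$$\|f\|_{\A_q}=\sum_{j\in\mathbb Z}\big(2^{j(1-s)}+2^{j(2-s)}\big)\big\|e^{\alpha|\zeta|}\hat f\big\|_{L^q_\zeta(L^2(2^j\le|k|<2^{j+1}))}<\infty .$$
By the Bernstein and Cauchy-Schwarz inequalities, the $\A_1$ norm is dominated by the norm in \eqref{CHLnorm} for every $1\le p\le2$. For $0<\eps\le1$ and $1\le T\le\infty$, we put
$$\Lambda(T)=1+\int_1^Tt^{-2/s}dt,\qquad T_*=\min(T,\eps^{-s}).$$
Thus $\Lambda(\eps^{-s})=1+2|\log\eps|$ if $s=2$, and $\Lambda(\eps^{-s})\sim\eps^{2-s}$ if $s>2$. Our main result is the following.

\begin{thm}\label{t1}
Let $2\le s<\frac52$ and $q\in\{1,2\}$. There are $\eta,C>0$, depending only on $s$ and $\alpha$, with the following property. If $0<\eps\le1$, $1\le T\le\infty$, and $v_0$ is divergence free with
\begin{equation}\label{small}
\|v_0^h\|_{\A_q}+\Lambda(T_*)^{1/2}\|v_0^3\|_{\A_q}\le\eta,
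\end{equation}
then \eqref{NS}--\eqref{data} has a smooth solution on $(0,T)\times\R^3$. With $q'$ the conjugate exponent of $q$, it satisfies
\begin{equation}\label{bounds}
\sup_{0<t<T}t^{1-\frac3{2s}}\|v^h(t)\|_{L^\infty_z(L^4_h)}\le C\eta,\qquad
\|e^{\frac\alpha4|D_z|}w\|_{L^2(0,T;L^{q'}_z(L^2_h))}\le C\|w_0\|_{\A_q}.
\end{equation}
\end{thm}

The choice $T=\infty$ gives global solutions. For the classical equations we can also remove the smallness of the horizontal velocity.

\begin{thm}\label{t2}
Let $s=2$, and let $(\bar v_0^h,0)\in\A_2$ be divergence free and of any size. There are $\eta,\eps_0>0$, depending on $\alpha$ and $\bar v_0^h$, such that \eqref{NS}--\eqref{data} has a global smooth solution on $\R^3$ whenever $0<\eps\le\eps_0$ and
$$\|v_0^h-\bar v_0^h\|_{\A_2}+|\log\eps|^{1/2}\|v_0^3\|_{\A_2}\le\eta .$$
\end{thm}

It is natural to ask whether the factor $\Lambda(T_*)^{1/2}$ can be dropped, as in \cite{CGP} and Theorem \ref{tCHL}. The next two theorems show that, for uniform estimates, it cannot even be reduced. By a \emph{classical solution} on $[0,T)$ we mean a solution that belongs to $C([0,T);H^N)$ for all $N$. The first theorem is a converse of Theorem \ref{t1} which requires no symmetry.

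\begin{thm}\label{t3}
Let $2\le s<\frac52$, and let $V\in\A_2$ be a divergence free Schwartz field with $V^3\not\equiv0$. There is $\delta_0>0$, and for every $A\ge1$ there is $K$, such that the following holds for $0<\delta\le\delta_0$, $0<\eps\le1$ and $1\le T\le\infty$. If the classical solution with $v_0=\delta V$ exists on $[0,T)$ and
\begin{equation}\label{hyp}
\sup_{0<t<T}t^{1-\frac3{2s}}\|v^h(t)\|_{L^\infty_z(L^4_h)}\le A,\qquad\|w\|_{L^2((0,T)\times\R^3)}\le A\delta,
\end{equation}
then $\delta^2\Lambda(T_*)\le K$.
\end{thm}

For symmetric profiles, uniform bounds are lost within a time that does not depend on $\eps$.

\begin{thm}\label{t4}
Let $s$ and $V$ be as in Theorem \ref{t3}. Assume that $V$ is axisymmetric without swirl, that $V^3$ is odd in $z$, and that $\partial_zV^3(\cdot,0)\not\equiv0$. There are $\delta_0,K,c>0$ such that, if
$$0<\delta\le\delta_0,\qquad 1\le T\le\eps^{-s},\qquad\delta^2\Lambda(T)\ge K,$$
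and the classical solution with $v_0=\delta V$ exists on $[0,T)$, then
$$\|(1-\partial_z^2)w\|_{L^2((0,T)\times\R^3)}\ge c\,\delta\,(\eps T^{1/s})^{-1/18}.$$
\end{thm}

\begin{rem}
1) Let $s=2$, and let $V\in\A_2$ be divergence free with $V^3\not\equiv0$. Theorem \ref{t2} applies to $v_0=(\bar v_0^h,0)+c|\log\eps|^{-1/2}V$ for small $c>0$. For these data $\|u_0^\eps\|_{\dot B^{-1}_{\infty,\infty}}\gtrsim\eps^{-1}|\log\eps|^{-1/2}$. For a small profile $\delta V$ independent of $\eps$, Theorem \ref{t1} gives a lifespan of at least $e^{c/\delta^2}$ for all $\eps$, and global existence for $\eps\ge e^{-c/\delta^2}$.

2) An example for Theorem \ref{t4} is $V=(-\nabla_h\partial_z f,\Delta_hf)$ with $f=ze^{-|x_h|^2-z^2}$. When $s=2$, the solutions in that theorem are global by \cite{UY}, and $w$ is bounded in $L^\infty_t(L^2)$ by the energy inequality. So for every fixed small $\delta$ and $T=e^{K/\delta^2}$, the norm of $\partial_z^2v$ in $L^2((0,T)\times\R^3)$ tends to infinity as $\eps\to0$. The analytic estimates of \cite{CGP}, and those of \cite{CHL} with $p\le2$, would bound this norm. They are therefore false for the classical equations on $\R^3$.

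3) Theorems \ref{t3} and \ref{t4} do not produce a singularity for any fixed $\eps>0$. We do not decide whether all small profiles independent of $\eps$ generate smooth solutions, necessarily without uniform bounds.
\end{rem}

The closest earlier results on $\R^3$ concern profiles $v_0=\eps^\sigma V$. Paicu and Zhang treated $\sigma=\frac12$ in \cite{PZ} and $0<\sigma<\frac12$ in \cite{PZ2}, and a result of Han for $0<\sigma<1$ is reported in \cite{CHL}. Their spaces for $V$ differ from ours, but in each case a power of $\eps$ is lost. Without analyticity, Chemin and Gallagher \cite{CG} handled the well-prepared profiles $(\bar v_0^h,0)+\eps V$; see also Liu and Zhang \cite{LZ}. The recent theorem of Fujii \cite{Fuj} allows a large vertical velocity if the horizontal one is exponentially small in terms of it.

\medskip
{\bf Main ideas of the proof.}

{\bf Step 1.} The origin of the logarithm.

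Formally, at $\eps=0$,
$$\partial_t\int v^3dx_h+\partial_z\int(v^3)^2dx_h=0 .$$
A vertical velocity of size $\delta$ with zero horizontal integral thus acquires an integral of size $\delta^2$, and then decays only like $\delta^2t^{-2/s}$. The pressure suppresses this effect at frequencies $|k|\lesssim\eps$, that is, after the time $\eps^{-s}$. The radius of analyticity decreases at the rate $\|v^3\|_{L^\infty}$, so the total loss is about $\delta+\delta^2\Lambda(\eps^{-s})$.

{\bf Step 2.} A prescribed radius of analyticity.

We use a decreasing analytic weight, as in \cite{Ch,CGP}, and we estimate $\eps v^h$ together with $v^3$, as in \cite{CHL}. In contrast with these papers, we prescribe the radius in advance. Its rate of decrease is the sum of a frequency envelope of the data (cf.\ \cite{Tao}) and the tail found in Step 1. In time-weighted norms of Kato type \cite{Ka}, this yields a bilinear estimate whose constant is independent of $\eps$.

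{\bf Step 3.} Large horizontal velocities.

As in \cite{CG}, we perturb a family of two-dimensional flows. The linearized operator is triangular in $(v^h,w)$ up to a small error, with Volterra operators on the diagonal.

{\bf Step 4.} Optimality.

We test the equation of $v^3$ at all horizontal scales. For Theorem \ref{t4} we restrict it to the plane of symmetry, as E and Engquist \cite{EE} did for the Prandtl equation. At $\eps=0$, the function $b=-\partial_zv^3|_{z=0}$ solves an equation of stagnation-point type (cf.\ \cite{GFD}),
$$\partial_tb+\dv_h(bv^h)+D_h^sb=2b^2\quad\text{on }\R^2 .$$
For $s=2$ the exponent is Fujita's critical one \cite{Fu}; see \cite{To} for the semilinear heat equation with data of zero mass. A Hardy inequality shows that the transport term cannot cancel the source. We conclude with a differential inequality in the scale, a device taken from Ikeda and Sobajima \cite{IS}.

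\medskip
Section 2 introduces the norms. Section 3 contains the bilinear estimate, and Section 4 the estimates for the weights. Theorems \ref{t1} and \ref{t2} are proved in Section 5, and Theorems \ref{t3} and \ref{t4} in Section 6. Implicit constants never depend on $\eps$, $\delta$ or $T$.

\section{Anisotropic norms and preliminary lemmas}
Let $D_h=\sqrt{-\Delta_h}$. For $m\in\mathbb Z$, let $\m=1+|m|$ and $I_m=[m-\frac12,m+\frac12)$. Let $\theta:[0,\infty)\to[0,\frac\alpha4]$ be nondecreasing (it is chosen in \eqref{weights}), and set
$$\Phi(t,m)=\big(\tfrac\alpha2-\theta(t)\big)\m .$$

\begin{defn}
Let $t>0$ and $\ell=t^{1/s}$. For $f$ on $\R^2$, we set
$$|f|_{\sigma,t}=\ell^{-1}\big\|\big((\ell|k|)^\sigma+(\ell|k|)^2\big)\hat f\big\|_{L^2}\quad(\sigma=0,\pm\tfrac12),\qquad|f|_{-1,t}=|f|_{0,t}+\ell^{-2}\|\hat f\|_{L^\infty}.$$
For $f$ on $\R^3$, with vertical Fourier transform $\mathcal F_zf$, we set
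\begin{equation}\label{norm}
\|f\|_{\sigma,t}=\sup_{m\in\mathbb Z}\ \m^2e^{\Phi(t,m)}\big\|\,|\mathcal F_zf(\cdot,\zeta)|_{\sigma,t}\big\|_{L^q_\zeta(I_m)}.
\end{equation}
\end{defn}

These norms are monotone in $|\hat f|$, so Fourier multipliers can be estimated by their symbols. We have $|f|_{\sigma,t}=|f(\ell\,\cdot)|_{\sigma,1}$ and
\begin{equation}\label{emb}
|f|_{\frac12,t}\lesssim|f|_{0,t}\lesssim|f|_{\sigma,t}\ \ (\sigma\le0),\qquad
\|\hat f\|_{L^1}+\ell^{-\frac12}\|f\|_{L^4}\lesssim|f|_{\frac12,t},\qquad\|f\|_{L^2}\lesssim\ell|f|_{0,t}.
\end{equation}
Moreover, $|f|_{\sigma,t}\sim|f|_{\sigma,\tau}$ when $t/2\le\tau\le t$.

\begin{lem}\label{lprod}
For $\sigma_1,\sigma_2\in\{0,\frac12\}$,
$$\|f_1f_2\|_{\sigma_1+\sigma_2-1,t}\lesssim\|f_1\|_{\sigma_1,t}\|f_2\|_{\sigma_2,t},\qquad
\|D_h^{-1}(f_2\nabla_hf_1)\|_{\frac12,t}\lesssim\|f_1\|_{\frac12,t}\|f_2\|_{0,t}.$$
\end{lem}
\begin{proof}
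We first prove the inequalities for the norms $|\cdot|_{\sigma,t}$. By scaling we may take $t=1$. The $\dot H^2$ norm of the product is bounded by a constant times $\|\hat f_1\|_{L^1}\|f_2\|_{\dot H^2}+\|f_1\|_{\dot H^2}\|\hat f_2\|_{L^1}$. The other part of the norm is controlled by
$$L^4\cdot L^4\subset L^2,\qquad L^4\cdot L^2\subset L^{4/3}\subset\dot H^{-1/2},\qquad L^2\cdot L^2\subset L^1 .$$
For the second inequality, $\nabla f_1\in H^1$ and $f_2\in H^2$, so $f_2\nabla f_1\in L^1\cap H^1\subset\dot H^{-1/2}\cap\dot H^1$.

Next we convolve in $\zeta$. If $I_{m_1}+I_{m_2}$ meets $I_m$, then $|m-m_1-m_2|\le1$, and hence $\Phi(t,m)\le\Phi(t,m_1)+\Phi(t,m_2)$. The sum of $\langle m_1\rangle^{-2}\langle m_2\rangle^{-2}$ over these pairs is $O(\m^{-2})$. Young's inequality and the embedding $L^q(I_{m_1})\subset L^1(I_{m_1})$ finish the proof.
\end{proof}

\begin{lem}\label{lheat}
Let $S(t)=e^{-tD_h^s/2}$ and $M=\min(1,D_h/\eps)$. For $0<\tau<t$ and $\sigma\in\{0,-\frac12\}$,
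\begin{equation}\label{heat1}
|S(t-\tau)f|_{0,t}\lesssim(\tau/t)^{\frac{1-\sigma}s}|f|_{\sigma,\tau}.
\end{equation}
For $0<\tau\le t/2$,
\begin{equation}\label{heat2}
|MS(t-\tau)f|_{0,t}+t^{-\frac1s}|D_h^{-1}MS(t-\tau)f|_{\frac12,t}\lesssim\min\big(1,\eps^{-1}t^{-\frac1s}\big)(\tau/t)^{\frac2s}|f|_{-1,\tau}.
\end{equation}
\end{lem}
\begin{proof}
For $\tau\ge t/2$, \eqref{heat1} follows from \eqref{emb}. For $\tau\le t/2$, the symbol of $S(t-\tau)$ is at most $e^{-(\ell|k|)^s/4}$. The left side of \eqref{heat1} is then $\lesssim\ell^{\sigma-1}\||k|^\sigma\hat f\|_{L^2}$, and $\||k|^\sigma\hat f\|_{L^2}\le\tau^{(1-\sigma)/s}|f|_{\sigma,\tau}$. For \eqref{heat2} we use
$$\min(1,|k|/\eps)\le\min(1,(\eps\ell)^{-1})(1+\ell|k|),\qquad|\hat f|\le\tau^{2/s}|f|_{-1,\tau},$$
and integrate in $k$, noting that $|k|^{-1/2}\in L^2_{loc}(\R^2)$.
\end{proof}

Throughout the paper we write
$$\beta=1-\frac2s\ge0,\qquad 2\nu=\frac5{2s}-1>0,\qquad
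\K f(t)=\int_0^t\Big(1-\frac\tau t\Big)^{-\frac1s}\Big(\frac\tau t\Big)^\nu f(\tau)\frac{d\tau}\tau .$$
The operator $\K$ is bounded on $L^\infty$. The next lemma is needed only for Theorem \ref{t2}.

\begin{lem}\label{lvolt}
Let $s=2$ and $\kappa>0$. Let $a\ge0$ be bounded on $(0,\infty)$ and tend to zero at $0$ and at $\infty$. Then there is a bounded function $G\ge1$ with $\K(aG)\le\kappa G$.
\end{lem}
\begin{proof}
Take $G(t)=e^{N\min(t,t_0)}$. Since $G$ is nondecreasing, the times $\tau\notin[1/t_0,t_0]$ contribute at most $\kappa G(t)/2$ if $t_0$ is large, for any $N>0$. With $t'=\min(t,t_0)$, the other times contribute at most
$$t_0^{3/2}\|a\|_\infty G(t)\int_0^{t'}(t'-\tau)^{-1/2}e^{-N(t'-\tau)}d\tau .$$
This is at most $\kappa G(t)/2$ for large $N$.
\end{proof}

\section{Bilinear estimates for the rescaled system}
Let $\xi_\eps=(k,\eps\zeta)$ and $\rho=|\xi_\eps|$. Let $D_\eps$ and $\PP$ be the multipliers with symbols $\rho$ and $I-\rho^{-2}\xi_\eps\otimes\xi_\eps$. In the variables \eqref{resc}, the system \eqref{NS} becomes
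\begin{equation}\label{sys}
\partial_tw+D_\eps^sw+\PP(v\cdot\nabla w)=0,\qquad\dv v=0 .
\end{equation}
Its integral form is
\begin{equation}\label{mild}
v=e^{-tD_\eps^s}v_0+B(v,v).
\end{equation}
Here $y=B(v,\tilde v)$ is the divergence free field defined by
$$(\eps y^h,y^3)(t)=-\int_0^te^{-(t-\tau)D_\eps^s}\PP(F_1+F_2+F_3)\,d\tau,$$
$$F_1=\big(\eps\dv_h(v^h\otimes\tilde v^h),0\big),\quad F_2=\big(\eps\partial_z(v^3\tilde v^h),\dv_h(v^h\tilde v^3)\big),\quad F_3=\big(0,\partial_z(v^3\tilde v^3)\big).$$

We now choose the weights. We may assume $w_0\ne0$. Let $L\ge\Lambda(T_*)$ be a parameter, and put
$$d_j=2^{j(1-s)}\|e^{\alpha|\zeta|}\hat w_0\|_{L^q_\zeta(L^2(2^j\le|k|<2^{j+1}))}\big/\|w_0\|_{\A_q},\qquad\mu(t)=\min(t^{1/s},t^\beta).$$
Note that $\sum_j(1+2^j)d_j=1$. Define
\begin{equation}\label{weights}
\begin{gathered}
\gamma_0(t)=\sum_jd_j\min\big(2^jt^{1/s},(2^{js}t)^{-\nu}\big),\qquad\gamma_1(t)=L^{-1}\mu(t)\min(1,T_*/t)^{\beta+\nu},\\
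\gamma=\gamma_0+\gamma_1,\qquad g=L^{-1/2}\gamma_0+\gamma_1,\qquad\theta(t)=\lambda\int_0^t\gamma(\tau)\frac{d\tau}\tau .
\end{gathered}
\end{equation}
Lemma \ref{lweights} below provides $\lambda=\lambda(s,\alpha)>0$ such that $\theta\le\alpha/4$. It also shows that, for $0<\tau<t<T$,
\begin{gather}
g\le\gamma,\qquad g(\tau)\le(t/\tau)^\nu g(t),\qquad\theta(t)-\theta(t/2)\gtrsim\gamma_1(t),\label{w1}\\
\min\big(1,\eps^{-1}t^{-\frac1s}\big)(t/\tau)^\beta g(\tau)^2\le2\gamma_1(t)\gamma(\tau).\label{w2}
\end{gather}

Let $X$ be the Banach space of divergence free fields $v$ on $(0,T)\times\R^3$ with finite norm $\|v\|_X=\|U_v\|_\infty+\|W_v\|_\infty$, where
$$U_v(t)=t^{1-\frac1s}\|v^h(t)\|_{\frac12,t},\qquad W_v(t)=\frac t{g(t)}\|(\eps v^h,v^3)(t)\|_{0,t}.$$

\begin{lem}\label{lbil}
Let $v,\tilde v\in X$ and $y=B(v,\tilde v)$. Put $H=U_vW_{\tilde v}+W_vU_{\tilde v}$ and $J=\|W_vW_{\tilde v}\|_\infty$. Then
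$$U_y\lesssim\K(U_vU_{\tilde v})+\|H\|_\infty+J,\qquad W_y\lesssim\K H+J .$$
In particular $\|B(v,\tilde v)\|_X\lesssim\|v\|_X\|\tilde v\|_X$. The constants depend only on $s$ and $\alpha$.
\end{lem}

The proof occupies the rest of this section. Set
$$Q_1=v^h\otimes\tilde v^h,\qquad Q_2=(v^h\otimes\tilde w,\ w\otimes\tilde v^h),\qquad Q_3=v^3\tilde v^3 .$$
Since $\partial_zQ_3=-\tilde v^3\dv_hv^h-v^3\dv_h\tilde v^h$, Lemma \ref{lprod} gives, at time $\tau$,
\begin{equation}\label{Q}
\begin{gathered}
\|Q_1\|_{0,\tau}\lesssim\tau^{\frac2s-2}U_vU_{\tilde v},\qquad\|Q_3\|_{-1,\tau}\lesssim\tau^{-2}g^2J,\\
\|Q_2\|_{-\frac12,\tau}+\|D_h^{-1}\partial_zQ_3\|_{\frac12,\tau}\lesssim\tau^{\frac1s-2}gH .
\end{gathered}
\end{equation}
We fix $t$ and $m$, and estimate the $m$-th term of the supremum in \eqref{norm}. Thus $|\zeta|\le\m$. We have $e^{\Phi(t,m)}=E(\tau)e^{\Phi(\tau,m)}$ with $E(\tau)=e^{-(\theta(t)-\theta(\tau))\m}$, and
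\begin{equation}\label{gain}
\int_0^{t'}\m E(\tau)\gamma(\tau)\frac{d\tau}\tau\le\frac{E(t')}\lambda\le\frac1\lambda\qquad(t'\le t).
\end{equation}
The third column of the symbol of $\PP$ is $\rho^{-2}(-\eps\zeta k,|k|^2)$, which has length $|k|/\rho$. We shall also use
\begin{equation}\label{symb}
\rho e^{-t\rho^s}\lesssim t^{-1/s}e^{-t|k|^s/2},\qquad\frac{|\zeta||k|}\rho\le\m\min\Big(1,\frac{|k|}\eps\Big).
\end{equation}

\subsection{The horizontal component}
The form of $\PP$ gives
$$\eps^{-1}|(\widehat{\PP F_1})^h|\lesssim|k||\hat Q_1|,\quad\eps^{-1}|(\widehat{\PP F_2})^h|\lesssim\m|\hat Q_2|,\quad\eps^{-1}|(\widehat{\PP F_3})^h|=\frac{\zeta^2|k|}{\rho^2}|\hat Q_3| .$$
By \eqref{heat1}, \eqref{Q} and \eqref{symb}, the contribution of $F_1$ to $U_y(t)$ is bounded by a constant times
\begin{equation}\label{F1}
t^{1-\frac1s}\int_0^t(t-\tau)^{-\frac1s}(\tau/t)^{\frac1s}\tau^{\frac2s-2}U_vU_{\tilde v}\,d\tau\le\K(U_vU_{\tilde v})(t),
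\end{equation}
because $\frac3s-1\ge\nu$. For $F_2$ we use \eqref{heat1} with $\sigma=-\frac12$, then $g\le\gamma$ and \eqref{gain}. This gives
$$t^{1-\frac1s}\int_0^t\m E\,(\tau/t)^{\frac3{2s}}\tau^{\frac1s-2}gH\,d\tau=\int_0^t\m E\,(\tau/t)^{2\nu}gH\frac{d\tau}\tau\lesssim\|H\|_\infty .$$

The term $F_3$ carries two vertical derivatives, and we split its time integral at $t/2$. For $\tau\ge t/2$ we bound the symbol by $\m|\zeta|/|k|$ and use the estimate of $D_h^{-1}\partial_zQ_3$ in \eqref{Q}. The contribution is
$$\lesssim\int_{t/2}^t\m EgH\frac{d\tau}\tau\lesssim\|H\|_\infty .$$
For $\tau\le t/2$ we bound the symbol by $\m^2|k|^{-1}\min(1,|k|/\eps)$. By \eqref{heat2}, \eqref{w2} and \eqref{gain}, the contribution is
\begin{align*}
&\lesssim J\min\big(1,\eps^{-1}t^{-\frac1s}\big)\int_0^{t/2}\m^2E\,(t/\tau)^\beta g^2\frac{d\tau}\tau\\
&\lesssim J\gamma_1(t)\m E(t/2)\le\frac{J\gamma_1(t)}{\theta(t)-\theta(t/2)}\lesssim J,
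\end{align*}
where the last step uses \eqref{w1}. This proves the estimate of $U_y$.

\subsection{The vertical component}
We estimate $y^3$ together with $\eps y^h$. By \eqref{symb},
$$|\widehat{\PP F_1}|+|\widehat{\PP F_2}|\lesssim\rho|\hat Q_2|,\qquad|\widehat{\PP F_3}|\le\m\min(1,|k|/\eps)|\hat Q_3| .$$
By \eqref{heat1} and \eqref{w1}, the contribution of $F_1+F_2$ to $g(t)W_y(t)$ is
$$\lesssim t\int_0^t(t-\tau)^{-\frac1s}(\tau/t)^{\frac3{2s}}\tau^{\frac1s-2}gH\,d\tau
=\int_0^t\Big(1-\frac\tau t\Big)^{-\frac1s}\Big(\frac\tau t\Big)^{2\nu}gH\frac{d\tau}\tau\le g(t)\K H(t).$$
For $F_3$ and $\tau\ge t/2$, we have $g(\tau)^2\lesssim g(t)\gamma(\tau)$, so the contribution is
$$\lesssim J\int_{t/2}^t\m Eg^2\frac{d\tau}\tau\lesssim Jg(t).$$
For $\tau\le t/2$, we use \eqref{heat2}, \eqref{w2} and \eqref{gain} to obtain the bound
$$J\min\big(1,\eps^{-1}t^{-\frac1s}\big)\int_0^{t/2}\m E\,(t/\tau)^\beta g^2\frac{d\tau}\tau\lesssim J\gamma_1(t)\le Jg(t).$$
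Lemma \ref{lbil} follows.\qed

\section{Estimates for the weights and for $\theta(t)$}
\begin{lem}\label{lweights}
There is $C_0=C_0(s)$ such that
\begin{equation}\label{int}
\int_0^\infty\gamma\,\frac{dt}t\le C_0,\qquad\int_0^\infty t^{\frac2s-2}g^2dt\le\frac{2C_0}L .
\end{equation}
With $\lambda=\alpha/(4C_0)$, we have $\theta\le\alpha/4$, and \eqref{w1} and \eqref{w2} hold. Moreover, $f=e^{-tD_\eps^s}v_0$ satisfies
\begin{equation}\label{lin}
U_f\lesssim\|v_0^h\|_{\A_q},\qquad W_f\lesssim L^{1/2}\|w_0\|_{\A_q}.
\end{equation}
\end{lem}
\begin{proof}
Since $\sum d_j\le1$, we have $\int\gamma_0\,dt/t\le s+\nu^{-1}$. Since $T_*^\beta=1+\beta\int_1^{T_*}t^{-2/s}dt\le L$, we also have
$$\int_0^\infty\gamma_1\frac{dt}t=\frac1L\Big(s+\int_1^{T_*}t^{-2/s}dt+\frac{T_*^\beta}\nu\Big)\le s+1+\nu^{-1}.$$
Next, $\gamma_0\le\min(1,t^{1/s})\le\mu$ and $\gamma_1\le\mu/L$. Therefore
\begin{equation}\label{g2}
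g^2\le2L^{-1}\mu\gamma .
\end{equation}
As $\mu\le t^\beta$, this proves \eqref{int}.

The three statements in \eqref{w1} hold because $L\ge1$, the functions $t^\nu\gamma_0$ and $t^\nu\gamma_1$ are nondecreasing, and $t^{-1/s}\gamma_1$ is nonincreasing. For $\tau<t<T$ we have $(t/\tau)^\beta\mu(\tau)\le\mu(t)$ and, since $\beta+\nu\le1/s$,
$$\min(1,\eps^{-1}t^{-1/s})=\min(1,T_*/t)^{1/s}\le\min(1,T_*/t)^{\beta+\nu}.$$
Together with \eqref{g2}, these give \eqref{w2}.

Finally, $\m^2e^{\Phi(t,m)}\lesssim e^{\alpha|\zeta|}$ on $I_m$. We apply the bounds
$$r^{s-2}(r^{1/2}+r^2)e^{-r^s}\lesssim1,\qquad r^{s-1}(1+r^2)e^{-r^s}\lesssim\min(r,r^{-s\nu})$$
with $r=2^jt^{1/s}$ and sum over $j$. We get $U_f\lesssim\|v_0^h\|_{\A_q}$ and $gW_f\lesssim\gamma_0\|w_0\|_{\A_q}$, and \eqref{lin} follows.
\end{proof}

\section{Proof of the existence results}
\subsection{Proof of Theorem \ref{t1}}
Since $\Lambda(T_*)\le3/\eps$, the hypothesis \eqref{small} implies $\Lambda(T_*)^{1/2}\|w_0\|_{\A_q}\le2\eta$. We may thus take $L=(2\eta/\|w_0\|_{\A_q})^2$. Then $\|e^{-tD_\eps^s}v_0\|_X\lesssim\eta$ by \eqref{lin}. For small $\eta$, Lemma \ref{lbil} shows that the Picard iterates of \eqref{mild} converge to a solution with $\|v\|_X\lesssim\eta$, which is unique in a small ball of $X$. Summing \eqref{emb} over $m$, we find
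$$\|v^h(t)\|_{L^\infty_z(L^4_h)}\lesssim\eta t^{\frac3{2s}-1},\qquad\|e^{\frac\alpha4|D_z|}w(t)\|_{(L^{q'}_z\cap L^\infty_z)(L^2_h)}\lesssim\eta t^{\frac1s-1}g(t).$$
With \eqref{int}, this proves \eqref{bounds}. Both right sides are square integrable near $t=0$. Hence $B(v,v)(t)\to0$ in distributions as $t\to0$, and the initial value is attained.

By \eqref{emb} we also have $\hat v\in L^\infty_{loc}((0,T);L^1)$. For fixed $\eps$, Duhamel's formula from a positive time gains half a derivative in each of the algebras $\{f:(1+|\xi|)^N\hat f\in L^1\}$, because $\frac32<s$. Iterating, we see that $v$ is smooth in space for $t>0$. Smoothness in time follows from the equation.\qed

\begin{rem}\label{rclass}
If $v_0\in H^N$ for all $N$, this solution is the classical one. Indeed, the same Picard iterates converge to the classical solution on a short time interval. After that, solutions are unique in the class $\hat v\in L^\infty_{loc}(L^1)$, and the bound on $\|v\|_{L^\infty}$ propagates the $H^N$ norms.
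\end{rem}

\subsection{Proof of Theorem \ref{t2}}
Here $s=q=2$, and constants may depend on $\bar v_0^h$. Let
$$B_0(f,\tilde f)=-\int_0^te^{(t-\tau)\Delta_h}\PP_h\dv_h(f\otimes\tilde f)\,d\tau,$$
where $\PP_h$ is the Leray projector on $\R^2$. We use the following classical fact \cite{Ka,Wi}. For a real divergence free $f_0\in L^2(\R^2)$, the equation
\begin{equation}\label{2d}
f=e^{t\Delta_h}f_0+B_0(f,f)
\end{equation}
has a global solution in $C((0,\infty);H^2)$, unique among those with $t^{1/4}\|f\|_{L^4}\to0$ as $t\to0$, and $\|f(t)\|_{L^2}\to0$ as $t\to\infty$. For each $z$, let $\bar v^h(\cdot,\cdot,z)$ be the solution with $f_0=\bar v_0^h(\cdot,z)$.

\begin{lem}\label{l2d}
There is $\alpha'\in(0,\alpha]$ such that the functions
$$a_\sigma(t)=t^{1/2}\big\|e^{\alpha'|\zeta|}\,|\mathcal F_z\bar v^h(t,\cdot,\zeta)|_{\sigma,t}\big\|_{L^2_\zeta},\qquad\sigma=0,\tfrac12,$$
are bounded, and $a_{1/2}$ tends to zero at $0$ and at $\infty$.
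\end{lem}
\begin{proof}
Let $Z$ be the Banach space of complex divergence free fields $f\in C((0,\infty);H^2(\R^2))$ such that $\|f\|_Z=\sup_tt^{1/2}|f(t)|_{0,t}$ is finite and $[f](t)=t^{1/2}|f(t)|_{\frac12,t}$ tends to zero at $0$ and at $\infty$. The heat flow maps divergence free $L^2$ fields boundedly into $Z$. The computation \eqref{F1} gives
$$t^{1/2}|B_0(f,\tilde f)(t)|_{0,t}\lesssim\K([f][\tilde f])(t),$$
so $B_0$ is bounded on $Z$. The real solutions of \eqref{2d} belong to $Z$. To see this, apply the contraction principle on a short initial interval, and again from a time at which $\|f\|_{L^2}$ is small.

By Lemma \ref{lvolt}, for any $f,\tilde f\in Z$ the operator $B_0(f,\cdot)+B_0(\cdot,\tilde f)$ is a contraction for an equivalent norm on $Z$. Thus solutions of \eqref{2d} in $Z$ are unique. By the holomorphic implicit function theorem, the map $f_0\mapsto f\in Z$ extends holomorphically to a complex neighborhood of the real data.

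The set $\{\bar v_0^h(\cdot,z):z\in\R\}\cup\{0\}$ is compact in $L^2(\R^2)$. So we have $\|f\|_Z\lesssim\|f_0\|_{L^2}$ on a uniform neighborhood of it. If $\alpha'$ is small, this neighborhood contains $\bar v_0^h(\cdot,z+iy)$ for all $z\in\R$ and $|y|\le2\alpha'$. Consequently $\bar v^h$ is holomorphic in this strip with values in $Z$, and
$$\sup_{|y|\le2\alpha'}\int\|\bar v^h(\cdot,\cdot,z+iy)\|_Z^2\,dz<\infty .$$
For fixed $t$, the norm $|\cdot|_{\sigma,t}$ is a Hilbert norm. The Paley-Wiener theorem gives
$$a_\sigma(t)^2\lesssim\sum_\pm\int t\,|\bar v^h(t,\cdot,z\pm i\alpha')|_{\sigma,t}^2\,dz,$$
and the lemma follows by dominated convergence.
\end{proof}

We replace $\alpha$ by $\alpha'$, which only weakens the hypothesis, and write $a=a_{1/2}$. We use the space $X$ with $T=\infty$ and $L=1+2|\log\eps|$. Assume $\eta\le1$ and $\eps\le\frac12$. For $1\le T_1\le\eps^{-2}$, put
$$\bar v_1=1_{t<T_1}(\bar v^h,0),\qquad\bar v_2=1_{t\ge T_1}(\bar v^h,0),\qquad\eps_1=\eps LT_1^{1/2}.$$
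The constants below do not depend on $T_1$. Since $g\ge L^{-1}\min(1,t^{1/2})$ on $(0,T_1)$, Lemma \ref{l2d} gives $U_{\bar v_1}\lesssim a$ and $W_{\bar v_1}\lesssim\eps_1$. For $v=\bar v_1+y$, equation \eqref{mild} becomes
\begin{equation}\label{pert}
y-\mathcal Ly=\mathcal R+B(y,y),
\end{equation}
where $\mathcal Ly=B(\bar v_1,y)+B(y,\bar v_1)$ and $\mathcal R=e^{-tD_\eps^2}v_0+B(\bar v_1,\bar v_1)-\bar v_1$.

By Lemma \ref{lbil},
$$U_{\mathcal Ly}\lesssim\K(aU_y)+\|W_y\|_\infty+\eps_1\|y\|_X,\qquad W_{\mathcal Ly}\lesssim\K(aW_y)+\eps_1\|y\|_X .$$
Choose $G$ from Lemma \ref{lvolt} with $\kappa$ small, and then choose a large constant $C_*$. For small $\eps_1$, the operator $\mathcal L$ has norm at most $\frac12$ with respect to $\|U_y/G\|_\infty+C_*\|W_y/G\|_\infty$. Hence $\|(I-\mathcal L)^{-1}\|_{X\to X}\lesssim1$.

It remains to estimate $\mathcal R$. Lemma \ref{lbil} and \eqref{lin} give $W_{\mathcal R}\lesssim\eta+\eps_1$. By \eqref{2d},
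\begin{align*}
\mathcal R^h={}&e^{-tD_\eps^2}(v_0^h-\bar v_0^h)+(e^{-tD_\eps^2}-e^{t\Delta_h})\bar v_0^h\\
&+\big(B(\bar v_1,\bar v_1)^h-B_0(\bar v_1^h,\bar v_1^h)\big)+\big(\bar v_2^h-B_0(\bar v_2^h,\bar v_2^h)\big).
\end{align*}
The first term contributes $O(\eta)$ to $U_{\mathcal R}$, and the last contributes $O(\sup_{t\ge T_1}a)$. For the other two we use
$$|e^{-t\rho^2}-e^{-t|k|^2}|\lesssim\frac{\eps|\zeta|}{|k|}e^{-t|k|^2/2},\qquad\Big|\frac{k\otimes k}{\rho^2}-\frac{k\otimes k}{|k|^2}\Big|\le\frac{\eps|\zeta|}{|k|}.$$
The $\A_2$ norm controls the factor $|k|^{-1}$, so the second term contributes $O(\eps)$. Lemmas \ref{lprod} and \ref{l2d} give $\|\partial_z(\bar v^h\otimes\bar v^h)\|_{0,\tau}\lesssim\tau^{-1}$. By \eqref{heat1}, the third term therefore contributes
$$\lesssim\eps t^{1/2}\int_0^{\min(t,T_1)}(\tau/t)^{1/2}\frac{d\tau}\tau\lesssim\eps_1 .$$
Altogether, $\|\mathcal R\|_X\lesssim\eta+\eps_1+\sup_{t\ge T_1}a(t)$. We fix $T_1$ large, and then take $\eta$ and $\eps_0$ small. The contraction principle now solves \eqref{pert} in $X$. As in the proof of Theorem \ref{t1}, the solution is smooth and attains its initial value.\qed

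\section{Proof of the optimality results}
In this section $v$ is the classical solution with $v_0=\delta V$, $\delta\le1$, and constants may depend on $V$.

\subsection{Test functions}
For $r\ge1$, let
$$\phi(x_h)=(1+|x_h|^2)^{-2},\qquad\phi_r=\phi(\cdot/r),\qquad\varphi_r(t,x_h)=(1-t/r^s)_+^2\,\phi_r(x_h).$$
Note that $\varphi_1\le\varphi_r\le1$. The third component of \eqref{sys} is
$$\partial_tv^3+D_\eps^sv^3+\dv(v^3v)+\partial_z\Pi=0,\qquad\hat\Pi=-\rho^{-2}\sum_{i,j}\xi_\eps^i\xi_\eps^j\,\widehat{w^iw^j}.$$
Hence, for $r^s<T$ and $\chi\in C_c^\infty(\R_z)$,
\begin{equation}\label{weak}
\iint\Big[(v^3)^2\varphi_r\chi'+v^3v^h\cdot\nabla_h\varphi_r\,\chi+v^3(\partial_t-D_\eps^s)(\varphi_r\chi)+\Pi\varphi_r\chi'\Big]=-\delta\int V^3\phi_r\chi .
\end{equation}
Since $V$ is a divergence free Schwartz field, $\int V^3dx_h=0$. Therefore
\begin{equation}\label{init}
\Big|\int V^3\phi_r\,dx_h\Big|\le2r^{-2}\int|x_h|^2|V^3|\,dx_h .
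\end{equation}

\begin{lem}\label{lpress}
At each time,
$$\Big|\int\Pi\phi_r\chi'\Big|\lesssim\eps r\|w\|_{L^2}\Big(\|\widehat{\chi''}\|_{L^1}\|w\|_{L^2}+\|\chi'\|_{L^2}\min\big(\|v^h\|_{L^\infty},r^{-\frac12}\|v^h\|_{L^\infty_z(L^4_h)}\big)\Big).$$
\end{lem}
\begin{proof}
If $i=3$ or $j=3$, the symbol is at most $\eps|\zeta|/|k|$. We then use $|\widehat{w^iw^j}|\lesssim\|w\|_{L^2}^2$ and $\int|k|^{-1}|\hat\phi_r|dk\lesssim r$. If $i,j\le2$, we write $w^iw^j=\eps v^iw^j$ and move the bounded multiplier onto $\phi_r\chi'$. The resulting function is $O(r\|\chi'\|_{L^2})$ in $L^2$, and $O(r^{1/2}\|\chi'\|_{L^2})$ in $L^2_z(\dot H^{1/2}_h)\subset L^2_z(L^4_h)$. H\"older's inequality concludes the proof.
\end{proof}

\begin{lem}\label{llow}
There are $c_0,z_0,\delta_0>0$ such that, for $\delta\le\delta_0$ and $0<\eps\le1$,
$$\iint_{|z|\le z_0}(v^3)^2\varphi_1\ge c_0\delta^2 .$$
If $\partial_zV^3(\cdot,0)\not\equiv0$, we can also ensure that $\iint(\partial_zv^3|_{z=0})^2\varphi_1\,dx_hdt\ge c_0\delta^2$.
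\end{lem}
\begin{proof}
Use $X$ with $q=2$ and $T=L=1$. For small $\delta$, Lemma \ref{lbil}, \eqref{lin} and Remark \ref{rclass} give $\|v-\delta e^{-tD_\eps^s}V\|_X\lesssim\delta^2$. Also $\|e^{-tD_\eps^s}V-V\|_{H^2}\lesssim t$. By \eqref{emb} and \eqref{int}, for $t_0\le\frac12$,
$$\|(1-\partial_z^2)(v^3-\delta V^3)\|_{L^2((0,t_0)\times\R^3)}\lesssim\delta^2+\delta t_0^{3/2}.$$
This norm dominates the square roots of both quadratic expressions in the statement, restricted to $t<t_0$. For $\delta V^3$ in place of $v^3$ and $z_0$ large, these square roots are $\gtrsim\delta t_0^{1/2}$. It suffices to choose $t_0$ small and then $\delta_0$ small.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Constants may now depend on $A$. Choose $\chi\in C_c^\infty(\R)$ with $\chi'\ge1$ on $[-z_0,z_0]$ and $\chi'\ge-c_0/(2A^2)$ everywhere. By Lemma \ref{llow} and \eqref{hyp}, the first term in \eqref{weak} is at least $c_0\delta^2/2$.

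Let $1\le r<T_*^{1/s}$, so that $\eps r\le1$. For $t<r^s$ we have $\|(\partial_t-D_\eps^s)(\varphi_r\chi)\|_{L^2}\lesssim r^{1-s}$ and $\|\nabla_h\varphi_r\|_{L^4_h}\lesssim r^{-1/2}$. Since $1-\frac3{2s}<\frac25$, the hypothesis \eqref{hyp} gives
$$r^{-1/2}\|v^h(t)\|_{L^\infty_z(L^4_h)}\lesssim r^{1-s}(t/r^s)^{-2/5}.$$
From \eqref{weak}, \eqref{init} and Lemma \ref{lpress} we deduce
$$\delta^2\lesssim r^{1-s}\int_0^{r^s}(t/r^s)^{-2/5}\|w\|_{L^2}dt+\eps r\delta^2+\delta r^{-2}.$$
If $r\le r_*=c_1T_*^{1/s}$ with $c_1$ small, the term $\eps r\delta^2$ is absorbed. The Cauchy-Schwarz inequality then yields
$$\delta^4\lesssim r^{2-s}\int_0^{r^s}(t/r^s)^{1/10}\|w\|_{L^2}^2dt+\delta^2r^{-4}.$$
We multiply by $r^{s-3}$, integrate in $r$, and use Fubini's theorem:
$$\delta^4\int_1^{\max(1,r_*)}r^{s-3}dr\lesssim\int_0^T\|w\|_{L^2}^2dt+\delta^2\lesssim\delta^2 .$$
Since
$$\Lambda(T_*)=1+s\int_1^{T_*^{1/s}}r^{s-3}dr\lesssim1+\int_1^{\max(1,r_*)}r^{s-3}dr,$$
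we conclude that $\delta^2\Lambda(T_*)\lesssim1$.\qed

\subsection{Proof of Theorem \ref{t4}}
We begin with the inequality that controls the transport term.

\begin{lem}\label{lhardy}
Let $f$ be a smooth bounded radial vector field on $\R^2$ with $b=\dv_hf\in L^2$. Then
$$\int\big(2b^2\phi_r+b\,f\cdot\nabla_h\phi_r\big)dx_h\ge\frac23\int b^2\phi_r\,dx_h .$$
\end{lem}
\begin{proof}
By scaling we take $r=1$. Write $y=|x_h|^2$ and $\Gamma(y)=2x_h\cdot f$. Then $b=\Gamma'$, $\Gamma(0)=0$ and $\Gamma^2\lesssim y$. We have $\int bf\cdot\nabla_h\phi=-2\pi I$, where
$$I=\int_0^\infty\frac{\Gamma\Gamma'}{(1+y)^3}dy=\frac32\int_0^\infty\frac{\Gamma^2}{(1+y)^4}dy .$$
The Cauchy-Schwarz inequality gives $I^2\le\frac23I\int_0^\infty(\Gamma')^2(1+y)^{-2}dy$. Thus $2\pi I\le\frac43\int b^2\phi\,dx_h$.
\end{proof}

Put $R=T^{1/s}$, $n(t)=\|(1-\partial_z^2)w(t)\|_{L^2}$ and $N=\|n\|_{L^2(0,T)}$. We may assume $N<\infty$. Taking $K$ large, we have $R\ge4$. By uniqueness, $v^h$ is a radial field for each $z$, and $v^3$ is odd in $z$. Set
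$$f=v^h|_{z=0},\qquad b=\dv_hf=-\partial_zv^3|_{z=0},\qquad Y(r)=\iint b^2\varphi_r\,dx_hdt\quad(1\le r<R).$$
The function $Y$ is $C^1$ and nondecreasing, and $Y(1)\ge c_0\delta^2$ by Lemma \ref{llow}.

\medskip
\emph{Restriction to the plane $z=0$.} By the divergence theorem on discs, the $L^\infty$ norm of a radial field on $\R^2$ is bounded by the $L^2$ norm of its divergence. With the Sobolev embedding in $z$, this gives $\|v^h\|_{L^\infty}+\|b\|_{L^2_h}\lesssim n$ and
\begin{equation}\label{taylor}
\|v^h(\cdot,z)-f\|_{L^\infty_h}\lesssim n|z|^{1/2},\qquad\|v^3(\cdot,z)+zb\|_{L^2_h}\lesssim n|z|^{3/2}.
\end{equation}
Fix $\chi_1\in C_c^\infty(-1,1)$ with $\int z\chi_1dz=-1$. In \eqref{weak} we take
$$\chi(z)=\kappa^{-2}\chi_1(z/\kappa),\qquad\kappa=(\eps r)^{2/9}\in[\eps r,1].$$
Then $\int z\chi\,dz=-1$ and $\int z^2\chi'dz=2$. At each time $t<r^s$, we make three approximations.

First, we drop the pressure term. By Lemma \ref{lpress} the error is $O(\eps r\kappa^{-4}n^2)$.

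Second, we replace $D_\eps^s$ by $D_h^s$. Since $0\le\rho^s-|k|^s\le s\eps|\zeta|\rho^{s-1}$ and $\eps r\le\kappa$, Plancherel's theorem bounds the error by $O(\eps r\kappa^{-5/2}r^{1-s}n)$.

Third, we replace $v^3$ by $-zb$ and $v^h$ by $f$. We have $\|\nabla_h\varphi_r\|_{L^2_h}\lesssim1$ and $\|(\partial_t-D_h^s)\varphi_r\|_{L^2_h}\lesssim r^{1-s}$. By \eqref{taylor} the error is $O(\kappa^{1/2}(n^2+r^{1-s}n))$.

Now $\kappa^{1/2}=\eps r\kappa^{-4}=(\eps r)^{1/9}$ and $r^{1-s}n\le n^2+r^{2-2s}$. Because $V^3$ is odd, the right side of \eqref{init} is $O(|z|r^{-2})$, and so the right side of \eqref{weak} is $O(r^{-2})$. Integrating the errors over $0<t<r^s$, we obtain
\begin{equation}\label{trace}
\Big|\iint\big[2b^2\varphi_r+bf\cdot\nabla_h\varphi_r+b(\partial_t-D_h^s)\varphi_r\big]dx_hdt\Big|\lesssim\mathcal E(r),
\end{equation}
where $\mathcal E(r)=r^{-2}+(\eps r)^{1/9}(N^2+r^{2-s})$.

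\medskip
\emph{A differential inequality for $Y$.} The kernel of $D_h^s(1-\Delta_h)^{-3}$ is $O((1+|x_h|)^{-2-s})=O(\phi)$. Also $|(1-\Delta_h)^3\phi|\lesssim\phi$ and $\phi*\phi\lesssim\phi$. Hence $|D_h^s\phi|\lesssim\phi$. In the variables $t'=t/r^s\in(0,1)$ and $x'=x_h/r$, we therefore have
$$|(\partial_t-D_h^s)\varphi_r|\lesssim r^{-s}(1-t')\phi(x').$$
A direct computation gives
$$r\partial_r\varphi_r=(1-t')\phi(x')\Big(2st'+\frac{4(1-t')|x'|^2}{1+|x'|^2}\Big)\ge4(1-t')\phi(x')\frac{t'+|x'|^2}{1+|x'|^2}.$$
The function $(1+|x'|^2)^{-1}(t'+|x'|^2)^{-1}$ is integrable on $(0,1)\times\R^2$. By the Cauchy-Schwarz inequality,
$$\iint|b|\,|(\partial_t-D_h^s)\varphi_r|\lesssim r^{-s}r^{\frac{s+2}2}\big(rY'(r)\big)^{1/2}.$$
Combining this with \eqref{trace} and Lemma \ref{lhardy}, we arrive at
\begin{equation}\label{ode}
Y(r)\le C_1\big(r^{3-s}Y'(r)\big)^{1/2}+C_1\mathcal E(r),\qquad1\le r<R .
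\end{equation}

\emph{Conclusion.} Let $[r_1,r_2]=[R^{1/4},R^{1/2}]$ if $s=2$, and $[r_1,r_2]=[R/4,R/2]$ if $s>2$. Recall that $\Lambda(T)\sim\log R$ in the first case, that $\Lambda(T)\sim R^{s-2}$ in the second, and that $\eps r\le r/R$. In both cases,
$$\int_{r_1}^{r_2}r^{s-3}dr\gtrsim\Lambda(T),\qquad\mathcal E_*:=\sup_{[r_1,r_2]}\mathcal E\lesssim\Lambda(T)^{-1}+(\eps R)^{1/9}N^2 .$$
Suppose $Y(r_1)>2C_1\mathcal E_*$. Then \eqref{ode} gives $r^{s-3}\le4C_1^2Y'/Y^2$ on $[r_1,r_2]$, and integration yields $Y(r_1)\lesssim\Lambda(T)^{-1}$. Otherwise $Y(r_1)\le2C_1\mathcal E_*$. In either case,
$$c_0\delta^2\le Y(r_1)\le C\Lambda(T)^{-1}+C(\eps R)^{1/9}N^2 .$$
For $K\ge2C/c_0$, the first term on the right is at most $c_0\delta^2/2$. Hence $N\gtrsim\delta(\eps R)^{-1/18}$.\qed

\end{document}
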